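\documentclass[leqno]{article}
\usepackage{latexsym,amsmath,amsfonts,amssymb,amsthm}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Y{\mathbb Y}
\def\T{\mathbb T}
\def\H{{\cal H}}
\def\pa{\partial}
\def\bs{\setminus}
\def\la{\langle}
\def\ra{\rangle}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\qed{\hfill$\Box$\bigskip}
\def\nd{\noindent Proof. }
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\begin{document}

\begin{center}
{\Large\textbf{A short proof of the uniqueness of\\[3pt] 2-dimensional minimal cones in $\R^3$}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip .6cm

\centerline{\large\textbf{Abstract.}}

We give a short proof of Liang's theorem that planes, $\Y$ sets and $\T$ sets are Almgren unique and topological unique in $\R^n$, $n\ge3$. When equality holds in the paired calibration, each complementary region of a competitor is monotone in certain directions, and a translation to infinity identifies the region. We use no regularity, existence or upper semi-continuity theorem for minimal sets. The argument treats the three cones at once, for all coefficient groups, and applies unchanged to the cones associated with regular simplices in any dimension.

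\section{Introduction}

Minimal sets were introduced by Almgren \cite{Al76} as a model for soap films. They are closed sets whose Hausdorff measure cannot be lowered by compactly supported Lipschitz deformations. In the topological variant of Liang \cite{topo}, one compares instead with all sets that remain linked with the same spheres. In both models the singularities are described by minimal cones. By the work of Taylor \cite{Ta}, there are three such cones of dimension 2 in $\R^3$: the plane, the $\Y$ set (three half planes with a common edge, at equal angles), and the $\T$ set (the cone over the edges of a regular tetrahedron).

\subsection{Uniqueness of minimal cones, and earlier work}

Can a different competitor have the same measure as one of these cones? Liang \cite[Theorems 5.1, 5.2 and 5.6]{L} proved that it cannot, in any ambient dimension, both for topological competitors and for Hausdorff limits of deformations. This is one of the hypotheses under which almost orthogonal unions of minimal cones are shown to be minimal in \cite{2T}.

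The proof in \cite{L} has a separate argument for each cone. Planes are handled by the convex hull property, and $\Y$ sets by slicing. For $\T$ sets, equality in the paired calibration of Lawlor and Morgan \cite{LM94} (see also Brakke \cite{Br91}) leaves six possible tangent planes. The $C^1$ regularity theorem for minimal sets \cite{Ta,DEpi} then shows that the competitor is locally polyhedral, and a continuation argument, with cases according to its singularities, identifies it. To reach limits of deformations, \cite{L} also proves an upper semi-continuity theorem, using an existence theorem for minimal sets and Federer--Fleming projections.

Among later works, Liang \cite{YxY} proves uniqueness for the cone $Y\times Y\subset\R^4$, again through regularity theory. Caselli and Lihn \cite[Theorem A]{CL} use Taylor's theorem to obtain a different uniqueness statement for $\T$, among minimal sets that have the same boundary and are regular near it.

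\subsection{The present proof, and the plan of the article}

We prove the following (Theorem \ref{main} and Corollary \ref{three}). \emph{Let $K\subset\R^n$ be a plane, a $\Y$ set or a $\T$ set, and let $F$ be a topological competitor for $K$ or a Hausdorff limit of deformations of $K$. Then $\H^2(K\bs F)\le\H^2(F\bs K)$, with equality only if $F$ is the union of $K$ and a null set.}

There are two main observations.

$1^\circ$ Equality in the calibration determines the \emph{oriented} normal of each interface. The characteristic function of each complementary region is therefore nondecreasing in the directions of the corresponding chamber of $K$. Since the region is known near infinity, it has to lie in that chamber. This replaces the regularity theory.

$2^\circ$ An explicit retraction of $\R^n$ onto $\R^3$, which is strictly contracting off $\R^3$ in the unit ball, sends competitors of both kinds to sets that separate the chambers. This replaces the convex hull property and the upper semi-continuity theorem.

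The other ingredients are not new. The calibration is that of \cite{LM94}, in its usual form for sets of finite perimeter (see for instance \cite[Section 1.4]{HLZ}), and the idea of starting from its equality case is in \cite{L}. Deducing monotonicity from a sign condition on the normal is a classical device, familiar from De Giorgi's blow-up theorem. That deformations and their limits preserve separation is also known (cf. \cite[Proposition 3.7]{topo} and \cite[Proposition 2.8]{L}), and we include a direct proof. We quote only textbook facts on finite perimeter, homology and the Brouwer degree. The upper semi-continuity theorem for general sets \cite[Theorem 4.1]{L} is neither used nor reproved, but its conclusion for our cones is part of Theorem \ref{main}.

Section 2 contains the definitions. In Section 3 we reduce the problem to separating sets of codimension 1. In Section 4 we prove uniqueness.

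\section{Definitions and preliminaries}

\subsection{Notation, and the cones}

Fix integers $1\le d<n$; the case of \cite{L} is $d=2$. Points of $\R^n$ are written $(x,z)\in\R^{d+1}\times\R^{n-d-1}$, and $\R^{d+1}$ is identified with $\{z=0\}$. We denote by $B$ the \emph{closed} unit ball of $\R^n$, and also its trace on $\R^{d+1}$. Open balls are written $B(x,r)$, and $\H^d$ is the Hausdorff measure. A set is \emph{reduced} if its nonempty relatively open subsets have positive $\H^d$ measure.

Let $1\le m\le d+1$, and let $a_0,\dots,a_m\in\R^{d+1}$ be the vertices of a regular $m$-simplex centered at the origin, with $|a_i-a_j|=1$ for $i\ne j$. Define the \emph{chambers} $V_i$ and the cone $K$ by
\be
V_i=\{x\in\R^{d+1}:\la x,a_i\ra>\la x,a_k\ra\mbox{ for all }k\ne i\},\qquad K=\R^{d+1}\bs\bigcup_iV_i.
\ee
For $d=2$ and $m=1,2,3$, the cone $K$ is respectively a plane, a $\Y$ set and a $\T$ set (the tetrahedron has vertices $-a_i$).

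For $i\ne j$, the \emph{face} between $V_i$ and $V_j$ is
\be
K_{ij}=\{x\in\R^{d+1}:\la x,a_i\ra=\la x,a_j\ra>\la x,a_k\ra\mbox{ for all }k\ne i,j\}.
\ee
It is a nonempty relatively open cone in a hyperplane: it contains $a_i+a_j$ if $m\ge2$, and is the whole hyperplane if $m=1$. Its unit normal pointing into $V_i$ is $a_i-a_j$. The union of the faces is dense and of full measure in $K$, so $K$ is reduced. Each $V_i\bs B$ is connected, because $V_i$ is a convex cone that does not contain $0$.

\subsection{Competitors and uniqueness}

\begin{defn}[Limits of deformations]\label{lim}
Let $U\subset\R^n$ be bounded and open. A deformation in $U$ is a continuous map $\varphi:\R^n\to\R^n$ such that $\varphi(U)\subset U$ and $\varphi=id$ outside $U$. A closed set $F$ is a limit of deformations of $K$ if $\varphi_k(K)\to F$ in Hausdorff distance, for some $U$ and some deformations $\varphi_k$ in $U$.
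\end{defn}

Almgren's Lipschitz deformations in $U$, extended by the identity, are deformations in this sense.

\begin{defn}[Topological competitors]\label{top}
Let $G\ne\{0\}$ be an abelian group. A closed set $F\subset\R^n$ is a $G$-topological competitor for $K$ if there is a bounded convex set $D$ such that

$1^\circ$ $F\bs D=K\bs D$;

$2^\circ$ every Euclidean $(n-d-1)$-sphere $S\subset\R^n\bs(D\cup K)$ that is nonzero in the reduced homology group $\widetilde H_{n-d-1}(\R^n\bs K;G)$ is also nonzero in $\widetilde H_{n-d-1}(\R^n\bs F;G)$.
\end{defn}

Here a sphere is nonzero if its inclusion induces a nonzero map in homology. One could equally well fix a nonzero coefficient in $G$, since the maps that occur below are either injective or zero. Homology is computed in $\R^n$, as it is in the proofs of \cite[Section 5]{L}. Subsection \ref{amb} discusses the variant in which it is computed in a bounded domain.

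\begin{defn}[Uniqueness]\label{uniq}
The cone $K$ is Almgren unique (resp. $G$-topological unique) in $\R^n$ if every limit of deformations (resp. every $G$-topological competitor) $F$ satisfies
\be\label{u}
\H^d(F\bs K)\le\H^d(K\bs F)\quad\Longrightarrow\quad K\subset F\ \mbox{ and }\ \H^d(F\bs K)=0.
\ee
\end{defn}

\begin{rem}\label{cmp}\rm
This includes minimality, and gives uniqueness in every bounded domain in the sense of \cite[Definition 3.1]{L}. Indeed, if $F$ agrees with $K$ outside a bounded Borel set $A$, the hypothesis in \eqref{u} reads $\H^d(F\cap A)\le\H^d(K\cap A)$. So $K$ has the least measure in $A$. If $F$ attains this measure and $F$ or $F\cap A$ is reduced, then the relatively open null set $F\bs K$ is empty, and $F=K$. Finally, the members of the Almgren class of \cite{L} in $U$ are Hausdorff limits $F_0$ of sets $\varphi_k(K\cap\overline U)$. For such a set, $F=F_0\cup(K\bs U)$ is a limit of deformations with $F\cap\overline U=F_0$, and we take $A=\overline U$.
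\end{rem}

Since $K$ is a cone, we may dilate, and we assume from now on that $U\subset B$ in Definition \ref{lim} and $D\subset B$ in Definition \ref{top}. In both cases $F\bs B=K\bs B$.

\subsection{Sets of finite perimeter}

We recall the classical results of De Giorgi and Federer (see \cite[Sections 5.7, 5.8 and 5.11]{EG}). Let $C\subset\R^{d+1}$ be an open set whose boundary has locally finite $\H^d$ measure. Then there are a Borel set $\pa^*C\subset\pa C$ and a Borel unit vector field $\nu_C$ on it such that:

$1^\circ$ the distributional gradient of $\chi_C$ is the measure $\nabla\chi_C=\nu_C\,\H^d\lfloor_{\pa^*C}$;

$2^\circ$ for $x\in\pa^*C$, the sets $r^{-1}(C-x)$ converge in $L^1_{loc}$, as $r\to0$, to the half space $\{y:\la y,\nu_C(x)\ra>0\}$;

$3^\circ$ at $\H^d$-almost every point outside $\pa^*C$, the set $C$ has Lebesgue density $0$ or $1$.

\begin{lem}\label{bv}
Let $E\subset\R^{d+1}$ be closed, with locally finite $\H^d$ measure, and let $\R^{d+1}\bs E$ be the disjoint union of open sets $C_0,\dots,C_m$. Then there are Borel sets $\Sigma_{ij}=\Sigma_{ji}\subset E$, disjoint for distinct pairs $\{i,j\}$, and unit vector fields $\nu_{ij}=-\nu_{ji}$ on them, such that
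\be\label{grad}
\nabla\chi_{C_i}=\sum_{j\ne i}\nu_{ij}\,\H^d\lfloor_{\Sigma_{ij}}.
\ee
\end{lem}

\nd We have $\pa C_i\subset E$, so the facts above apply. Set $\Sigma_{ij}=\pa^*C_i\cap\pa^*C_j$ and $\nu_{ij}=\nu_{C_i}$. Since the $C_i$ are disjoint, $2^\circ$ shows that $\nu_{ij}=-\nu_{ji}$ and that no point lies in three of the $\pa^*C_i$. At $\H^d$-almost every point, the densities of the $C_i$ belong to $\{0,\frac12,1\}$, and they add up to $1$ because $E$ is Lebesgue null. Hence almost every point of $\pa^*C_i$ lies in some other $\pa^*C_j$.\qed

\section{Reduction to separating sets}

\begin{defn}
A closed set $E\subset\R^{d+1}$ is separating if $E\bs B=K\bs B$ and the sets $V_0\bs B,\dots,V_m\bs B$ lie in distinct connected components of $\R^{d+1}\bs E$.
\end{defn}

Define a retraction $\Phi:\R^n\to\R^{d+1}$ by
\be
\Phi(x,z)=\frac{x}{\rho(z)},\qquad\rho(z)=\sqrt{1+|z|^2}.
\ee
It maps $B$ into $B$. If $n=d+1$, it is the identity.

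\begin{lem}\label{retr}
Let $F\subset\R^n$ be closed, with $F\bs B=K\bs B$, and set $E=\Phi(F)$. Then $E$ is closed, $E\bs B=K\bs B$, and $\H^d(E\cap B)\le\H^d(F\cap B)$. If these two measures are finite and equal, then $\H^d(F\bs\R^{d+1})=0$.
\end{lem}

\nd We have $E=\Phi(F\cap B)\cup\overline{K\bs B}$ and $E\cap B=\Phi(F\cap B)$, which gives the first two claims. The differential of $\Phi$ is $(\xi,\zeta)\mapsto\rho^{-1}\xi-\rho^{-3}\la z,\zeta\ra x$. By the Cauchy--Schwarz inequality, on $B$,
\be
\|d\Phi\|^2\le\frac1{\rho^2}\Big(1+\frac{|z|^2}{\rho^4}\Big)\le1,
\ee
and the last inequality is strict when $z\ne0$. So $\Phi$ is 1-Lipschitz on $B$, and $\H^d(E\cap B)\le\H^d(F\cap B)$.

If $\H^d(F\bs\R^{d+1})>0$, some closed ball $W$ disjoint from $\R^{d+1}$ satisfies $\H^d(F\cap W)>0$. The set $F\cap W$ lies in the compact convex set $B\cap W$, on which $\Phi$ has Lipschitz constant less than 1. The inequality is then strict, provided that $\H^d(F\cap B)<\infty$.\qed

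\begin{pro}\label{septop}
If $F$ is a $G$-topological competitor for $K$, then $E=\Phi(F)$ is separating.
\end{pro}

\nd Suppose that $V_i\bs B$ and $V_j\bs B$, $i\ne j$, lie in the same component of $\R^{d+1}\bs E$. Set $e=a_i-a_j$. Choose $c\in K_{ij}$ so far from the origin that, for $|t|\le2$, the point $c+te$ is outside $B$, and its scalar products with $a_i$ and $a_j$ exceed those with all the other $a_k$. Thus $c+te\in V_i$ for $0<t\le2$, and $c+te\in V_j$ for $-2\le t<0$. The Euclidean $(n-d-1)$-sphere
\be
S=\{(c+te,z):t^2+|z|^2=4\}
\ee
does not meet $B\cup K$.

The function $f(x)=\la x,a_i\ra-\max_{k\ne i}\la x,a_k\ra$ vanishes only on $K$, and $f(c+te)=t$ for $|t|\le2$. Hence $(x,z)\mapsto(f(x),z)$ maps $\R^n\bs K$ into $\R^{n-d}\bs\{0\}$, and sends $S$ homeomorphically onto a sphere centered at $0$. Therefore the homology of $S$ injects into that of $\R^n\bs K$.

By assumption, there is a path $\gamma:[-2,2]\to\R^{d+1}\bs E$ with $\gamma(t)=c+te$ for $1\le|t|\le2$. On the ball $\{t^2+|z|^2\le4\}$, set
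\be
h(t,z)=(\rho(z)\gamma(t),z).
\ee
Since $\Phi(h(t,z))=\gamma(t)\notin E$, the map $h$ avoids $F$. When $t^2+|z|^2=4$, the segment from $(c+te,z)$ to $h(t,z)$ avoids $B\cup K$, and hence $F$. This is clear if $|z|>1$. If $|z|\le1$, then $|t|>1$, and the segment consists of points $(\lambda(c+te),z)$ with $\lambda\ge1$, whose first component lies in $(V_i\cup V_j)\bs B$.

So the inclusion of $S$ in $\R^n\bs F$ is homotopic to a map that extends to a ball, and it is zero in reduced homology. This contradicts Definition \ref{top}.\qed

\begin{pro}\label{seplim}
If $F$ is a limit of deformations of $K$, then $E=\Phi(F)$ is separating.
\end{pro}

\nd Suppose that a path $\Gamma\subset\R^{d+1}\bs E$ joins $p\in V_i\bs B$ to $q\in V_j\bs B$, with $i\ne j$. The compact set $B\cap\Phi^{-1}(\Gamma)$ misses $F$, so it misses $\varphi_k(K)$ for some large $k$. Outside $B$, the sets $\varphi_k(K)$ and $F$ agree. Hence $\Gamma\cap g(K)=\emptyset$, where $g:\R^{d+1}\to\R^{d+1}$ is the restriction of $\Phi\circ\varphi_k$. The map $g$ is continuous, sends $B$ into $B$, and is the identity outside $B$.

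Take $R>1$ with $\Gamma\subset B(0,R)$, and set $\Omega=V_i\cap B(0,R)$. Since $\pa\Omega\subset K\cup\pa B(0,R)$, the path $\Gamma$ misses $g(\pa\Omega)$. So the Brouwer degrees $\deg(g,\Omega,p)$ and $\deg(g,\Omega,q)$ are equal. On the other hand, under each map $(1-s)\,id+sg$, $0\le s\le1$, the only preimage of $p$ is $p\in\Omega$, and the only preimage of $q$ is $q\notin\overline\Omega$. By homotopy invariance the two degrees are those of the identity, namely $1$ and $0$. This is a contradiction.\qed

\section{Uniqueness of the cones}

\subsection{Separating sets}

\begin{pro}\label{key}
Let $E$ be separating, with $\H^d(E\cap B)\le\H^d(K\cap B)$. Then these measures are equal, and $K\subset E$.
\end{pro}

\nd For $1\le i\le m$, let $C_i$ be the component of $\R^{d+1}\bs E$ that contains $V_i\bs B$, and let $C_0$ be the union of all the remaining components. Then $C_i\bs B=V_i\bs B$ for every $i$.

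\smallskip
\textbf{Step 1: the paired calibration.} By Lemma \ref{bv},
\be\label{cal}
\sum_i\la a_i,\nabla\chi_{C_i}(B)\ra=\sum_{i<j}\int_{\Sigma_{ij}\cap B}\la a_i-a_j,\nu_{ij}\ra\,d\H^d\le\H^d(E\cap B).
\ee
The function $\chi_{C_i}-\chi_{V_i}$ vanishes outside $B$, so its gradient is supported in $B$ and has integral zero. That is, $\nabla\chi_{C_i}(B)=\nabla\chi_{V_i}(B)$. Since
\be\label{gradV}
\nabla\chi_{V_i}=\sum_{j\ne i}(a_i-a_j)\,\H^d\lfloor_{K_{ij}},
\ee
the left-hand side of \eqref{cal} equals $\H^d(K\cap B)$. By hypothesis, equality must hold in \eqref{cal}. As $a_i-a_j$ and $\nu_{ij}$ are unit vectors, we get
\be\label{normal}
\nu_{ij}=a_i-a_j\quad\H^d\mbox{-almost everywhere on }\Sigma_{ij}\cap B.
\ee

\textbf{Step 2: translation to infinity.} Fix $i\ne j$ and a nonzero vector $v\in K_{ij}$. Then $\la v,a_i-a_k\ra\ge0$ for all $k$, so
\be\label{mono}
\la v,\nabla\chi_{C_i}\ra\mbox{ is a nonnegative measure on }\R^{d+1}.
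\ee
On $B$ this follows from \eqref{grad} and \eqref{normal}, and outside $B$ from \eqref{gradV}.

The open half space $H=\{x:\la x,a_i-a_j\ra<0\}$ is invariant under translations along $v$, and does not meet $V_i$. Let $\eta\ge0$ be a smooth function with compact support in $H$, and set
\be
I(t)=\int_{C_i}\eta(x-tv)\,dx.
\ee
By \eqref{mono}, $I'(t)=\int\eta(x-tv)\,d\la v,\nabla\chi_{C_i}\ra(x)\ge0$. For $t$ large, the integrand is supported in $H\bs B$, which misses $C_i$, so $I(t)=0$. Hence $I(0)=0$ for every such $\eta$. Since $C_i$ is open, it misses $H$, and therefore also $\overline H$.

This holds for all $j\ne i$, which means that $C_i\subset V_i$. Taking complements of the unions, we obtain $K\subset E$.\qed

\subsection{The main theorem}

\begin{thm}\label{main}
For all $n>d$ and $1\le m\le d+1$, the cone $K$ is Almgren unique in $\R^n$, and $G$-topological unique in $\R^n$ for every nontrivial abelian group $G$.
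\end{thm}

\nd Let $F$ be a competitor of either kind with $\H^d(F\bs K)\le\H^d(K\bs F)$, that is, $\H^d(F\cap B)\le\H^d(K\cap B)$. By Propositions \ref{septop} and \ref{seplim}, the set $E=\Phi(F)$ is separating, and by Lemma \ref{retr},
\be
\H^d(E\cap B)\le\H^d(F\cap B)\le\H^d(K\cap B).
\ee
Proposition \ref{key} shows that both inequalities are equalities, and that $K\subset\Phi(F)$. By Lemma \ref{retr} again, $F\bs\R^{d+1}$ is a null set.

Since $\Phi$ fixes $\R^{d+1}$, we have $K\bs F\subset\Phi(F\bs\R^{d+1})$, so $K\bs F$ is null too. It is relatively open in the reduced set $K$, and hence empty. Thus $K\subset F$, and $\H^d(F\bs K)\le\H^d(K\bs F)=0$.\qed

Taking $d=2$ and $m=1,2,3$, we recover the theorem of \cite{L}.

\begin{cor}\label{three}
Planes, $\Y$ sets and $\T$ sets are Almgren unique and $G$-topological unique in $\R^n$, for all $n\ge3$ and all nontrivial abelian groups $G$. By Taylor's classification \cite{Ta}, this covers all reduced 2-dimensional minimal cones in $\R^3$.
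\end{cor}

\subsection{A remark on the ambient domain}\label{amb}

This subsection is not needed above. Definition 2.6 of \cite{L} also allows one to replace $\R^n$ by a domain $U$ in Definition \ref{top}, with $\overline D\subset U$. Let $F_0$ be a competitor for $K\cap U$ in this sense, with $U\subset B$, and set $F=F_0\cup(K\bs U)$. Proposition \ref{septop}, and hence \eqref{u}, still holds for $F$ in the first two cases below. The third shows that some restriction is necessary.

\smallskip
$1^\circ$ \emph{$U$ is convex and contains the origin.} (This is the case to which \cite[Proposition 3.2]{L} reduces uniqueness.) Choose $\lambda<1$ with $\overline D\subset\lambda U$, and $v\in K_{ij}\cap(U\bs\lambda\overline U)$. In the proof of Proposition \ref{septop}, take $c=Rv$ with $R$ so large that $S'=R^{-1}S\subset U\bs\lambda\overline U$. Dilations deform $S'$ to $S$ outside $D\cup K$. So $S'$ is nonzero in $U\bs K$, and null-homotopic in $\R^n\bs F$. For $\mu<1$ close to $1$, the radial retraction onto $\mu\overline U$ fixes $S'$ and maps $\R^n\bs F$ into $U\bs F_0$. So $S'$ is zero in $U\bs F_0$, which is the desired contradiction.

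\smallskip
$2^\circ$ \emph{$n=d+1$ and $U$ is arbitrary.} A path in $\R^n\bs F$ from $V_i\bs B$ to $V_j\bs B$ can be cut into finitely many arcs with endpoints outside $\overline D$, each contained in $U$ or disjoint from $\overline D$. An arc of the second kind stays in one chamber. So some arc in $U\bs F_0$ joins two points of $U\bs D$ that lie in different chambers, which the condition on $0$-spheres forbids.

\smallskip
$3^\circ$ \emph{For $n=4$ and a general $U$, this variant does not even give minimality.} Let $K=P_1\cup P_2\cup P_3$ be a $\Y$ set, with $P_i$ closed half planes, and let $G=\Z$. For $i=1,2$, let $Q_i\subset P_i$ be the rectangle of points whose distance to the spine is in $[10^{-2},1]$ and whose height along it is in $[0,10]$. Let $F$ be obtained by replacing $Q_1\cup Q_2$, of area $19.8$, with the other four faces of the prism $\Pi=\mathrm{conv}(Q_1\cup Q_2)$, of total area less than $18.4$.

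By approximating a strictly convex body, we find a convex polytope $D\subset\R^4$ that contains $\Pi$ in its interior, misses $P_3$, and has no facet meeting both $P_1$ and $P_2$. Let $U$ be its $\delta$-neighborhood. A Euclidean circle in $\pa D$ lies in a single facet. By compactness, for $\delta$ small, every Euclidean circle $S\subset U\bs(D\cup K)$ is close to a single facet, so one of its linking numbers $k_1,k_2$ with the disks $P_1\cap U$, $P_2\cap U$ vanishes. These numbers determine its class in $H_1(U\bs K)\cong\Z^2$. If that class is nonzero, then $S$ has linking number $\pm k_1\pm k_2\ne0$ with the annulus $F\cap U$. Thus $F\cap U$ satisfies the sphere condition in $U$ and has less area than $K\cap U$.

\end{document}
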